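\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}

\title{Uniqueness in law for polynomial jump-diffusions\\ with nonlinear drift on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that stochastic invariance of a compact convex set implies uniqueness in law for every jump-diffusion whose covariance and jumps are those of a polynomial process and whose drift is of class $\Cc^{1,1}$. We assume no ellipticity, no regularity of the boundary and no strict inward-pointing condition. The result is false for $\Cc^{1,\alpha}$ drifts, for each $\alpha<1$. We also treat linear covariances on cones, and obtain a necessary and sufficient condition for the well-posedness of the Wishart equation with a nonlinear drift.

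\medskip
\noindent\textit{Keywords:} martingale problem, stochastic invariance, polynomial process, Wishart process, M\"untz polynomial.

\smallskip
\noindent\textit{MSC Classification:} 60H10, 60J76, 47D07, 41A17.
\end{abstract}

\section{Introduction}

Let $X$ be a special semimartingale with values in a set $\Dc\subset\R^d$, of the form
\begin{equation}\label{eq:X}
X_t=x+\int_0^t b(X_s)\,ds+X^c_t+z*(\mu-\nu)_t,\qquad
d\langle X^c\rangle_t=C(X_t)\,dt,\qquad \nu(dt,dz)=K(X_{t-},dz)\,dt,
\end{equation}
where $X^c$ is a continuous local martingale and $\mu$ is the jump measure of $X$, with compensator $\nu$. Its generator is $\Lc\phi=\Ac\phi+b\cdot\nabla\phi$, where
\[
\Ac\phi:=\frac12\Tr(C\nabla^2\phi)+\int\big(\phi(\cdot+z)-\phi-z\cdot\nabla\phi\big)K(\cdot,dz).
\]
Write $\Pol_n$ for the polynomials of degree at most $n$ on $\Dc$, and $\Pol$ for their union. Except in Section \ref{sec:cones}, we suppose that
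\begin{gather}
\Dc\text{ is compact and convex with nonempty interior},\quad C(x)\succeq0,\quad K\big(x,(\Dc-x)^c\big)=0,\tag{$H_0$}\label{H0}\\
C_{ij}+\int z_iz_j\,K(\cdot,dz)\in\Pol_2,\qquad \int z^\alpha K(\cdot,dz)\in\Pol_{|\alpha|}\quad\text{for }|\alpha|\ge3,\tag{$H_1$}\label{H1}\\
b\text{ is the restriction to $\Dc$ of a function in }\Cc^{1,1}_{loc}(\R^d,\R^d).\tag{$H_2$}\label{H2}
\end{gather}
Condition \eqref{H1} says that $\Ac$ maps each $\Pol_n$ into itself \cite[Section 2.2]{CLS}. When $b$ is affine, $X$ is therefore a polynomial jump-diffusion. Here $b$ is not assumed to be affine.

Abi Jaber, Bouchard and Illand \cite{ABI} for diffusions, and Abi Jaber \cite{AJ} with jumps, found first order conditions that are necessary and sufficient for the existence of $\Dc$-valued solutions. Their motivation was the construction of affine and polynomial models, in which $C^{1/2}$ is typically not Lipschitz. To define a model one also has to know that the solution is unique in law. Our goal is to show that, under \eqref{H0}--\eqref{H2}, the conditions for existence already give uniqueness.

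The known uniqueness results for such equations are of three kinds. First, for an affine drift on a compact set, the moments solve closed linear equations and determine the law; see Filipovi\'c and Larsson \cite{FL}, Cuchiero, Larsson and Svaluto-Ferro \cite{CLS}, and, in the language of semigroups, Altomare et al.\ \cite{ACLR}. A nonlinear drift destroys these equations. Second, nonlinear drifts are allowed on special domains, under a precise form of the degeneracy. Ethier \cite{Eth} treated the Wright--Fisher covariance on the simplex (see also \cite[Section 8.2]{EK}), and Epstein and Mazzeo \cite{EM} treated Kimura operators on manifolds with corners; see also \cite{BP,DeB}. Third, one may impose a drift strong enough to keep the process off the boundary, as in Mayerhofer, Pfaffel and Stelzer \cite{MPS} for matrices and in Guasoni and Mayerhofer \cite{GM} for the simplex.

Theorem \ref{thm:main} below extends Ethier's theorem, for $\Cc^{1,1}$ drifts, to every compact convex set and every polynomial covariance and jump kernel. The rank of $C$ may vary in any way, the boundary may be curved and singular, and the process may reach it and be absorbed. The Lipschitz drifts that suffice in the Wright--Fisher case do not suffice in general: Proposition \ref{prop:sharp} shows that \eqref{H2} is optimal in the H\"older scale. Corollary \ref{cor:wishart} shows that the $n\times n$ Wishart equation with a nonlinear drift is well posed exactly under the boundary threshold $n-1$, whereas the non-attainment argument of \cite{MPS} needs $n+1$.

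We do not prove uniqueness in the full generality of \cite{ABI,AJ}, that is, for an arbitrary $\Cc^{1,1}$ covariance on an arbitrary closed set. Nor do we decide whether all polynomial diffusions on unbounded sets are unique in law; see \cite[Section 4]{FL}, and \cite{KK} for counterexamples with jumps.

We denote by $\|\cdot\|$ the supremum norm on $\Dc$, for functions and for vector fields, and set $\Pol_n=\{0\}$ for $n<0$. We fix a closed ball in $\Dc$, with center $x_0$ and radius $\varrho>0$. The outward normal cone at $x$ is $\mathcal N_\Dc(x)$, the $j$-th column of a matrix $A$ is $A^j$, and $A^+$ is its pseudoinverse. Compact sets are treated in Section \ref{sec:compact} and cones in Section \ref{sec:cones}. Two elementary lemmas are postponed to the Appendix.

\section{Well-posedness on compact convex sets}\label{sec:compact}

The $\Dc$-valued solutions of \eqref{eq:X} are the c\`adl\`ag solutions of the martingale problem for $(\Lc,\Pol)$; see \cite[Section 2.2]{CLS}.

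\begin{definition}
The set $\Dc$ is \emph{stochastically invariant} if \eqref{eq:X} has a $\Dc$-valued solution for each $x\in\Dc$. The equation is \emph{well posed} if, in addition, this solution is unique in law. A continuous vector field $v$ is \emph{admissible} if $\Lc_v:=\Ac+v\cdot\nabla$ satisfies the maximum principle: $\Lc_v\phi(x)\le0$ whenever $\phi\in\Pol$ attains its maximum over $\Dc$ at $x$.
\end{definition}

\begin{theorem}\label{thm:main}
Under \eqref{H0}--\eqref{H2}, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Dc$ is stochastically invariant;
\item[\rm(ii)] $b$ is admissible;
\item[\rm(iii)] \eqref{eq:X} is well posed, and the closure of $(\Lc,\Pol)$ generates a Feller semigroup $(P_t)$.
\end{enumerate}
If $C$ extends to a $\Cc^{1,1}_{loc}$ function, they hold if and only if, for all $x\in\Dc$ and $u\in\mathcal N_\Dc(x)$,
\begin{equation}\label{eq:first}
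\begin{gathered}
C(x)u=0,\qquad \int|\langle u,z\rangle|\,K(x,dz)<\infty,\\
\Big\langle u,\,b(x)-\frac12\sum_{j=1}^d DC^j(x)(CC^+)^j(x)\Big\rangle\le\int\langle u,z\rangle\,K(x,dz).
\end{gathered}
\end{equation}
Finally, if {\rm(iii)} holds and $b,\phi$ are restrictions of $\Cc^{2l+1}$ functions, with $l\ge1$, then $P_t\phi$ is of class $\Cc^l$ up to the boundary for all $t\ge0$.
\end{theorem}

For example, let $\Dc$ be the unit ball, $K=0$ and $C(x)=(1-|x|^2)A+c(x)$, where $A\succeq0$ and $c\succeq0$ is homogeneous quadratic with $c(x)x=0$, as in \cite{LP}. The equation is then well posed if and only if $\langle x,b(x)\rangle+\frac12\Tr c(x)\le0$ on the sphere. Both $A$ and $c$ may be degenerate, and equality may hold on any part of the sphere.

\begin{proposition}\label{prop:sharp}
Let $0<\alpha<1$, $\Dc=\{x\in\R^2: x_2^2\le x_1\le1\}$ and
\[
\Lc\phi=(x_1-x_2^2)\,\partial_2^2\phi+(1-x_1)|x_2|^{1+\alpha}\,\partial_1\phi .
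\]
Then \eqref{H0} and \eqref{H1} hold, the drift is $\Cc^{1,\alpha}$ and $\Dc$ is stochastically invariant, but uniqueness in law fails from the origin.
\end{proposition}

Let us describe the proof of Theorem \ref{thm:main}. An admissible affine drift gives a semigroup that is a contraction on each $\Pol_n$. We move from such a drift to $b$ through admissible polynomial drifts of degrees $2^k$. The $k$-th correction is of size $4^{-k}$, and we treat it as a perturbation on a space of analytic functions of radius $2^{-k}$, where it is amplified by a factor $4^k$. Interpolation with the maximum principle then passes to the next radius without increasing the constants. Each correction thus adds a bounded amount to the rate at which regularity is lost, and this is slow enough to pass to the limit.

The perturbation step is Ovsyannikov's method \cite{Ovs}. The use of analytic approximations on shrinking domains to handle finitely smooth data goes back to Moser \cite{Mos} and Zehnder \cite{Zeh}. What allows us to apply these ideas on an arbitrary convex set is Lemma \ref{lem:cauchy}, which we deduce from Newman's inequality \cite{New}, \cite[Theorem 6.1.1]{BE}: if $Q$ is a linear combination of $s^{\lambda_1},\dots,s^{\lambda_j}$, with distinct $\lambda_i\ge0$, then
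\begin{equation}\label{eq:newman}
\sup_{0<s\le1}|sQ'(s)|\le 11\,(\lambda_1+\dots+\lambda_j)\sup_{0\le s\le1}|Q(s)|.
\end{equation}

For a nondecreasing weight $\omega:\mathbb N_0\to[1,\infty)$ that tends to infinity and $\phi\in\Cc(\Dc)$, set
\[
\|\phi\|_\omega:=\inf\Big\{\sum_{n\ge0}\omega(n)\|p_n\|\ :\ \phi=\sum_{n\ge0}p_n,\ p_n\in\Pol_n\Big\}\in[0,\infty].
\]
We write $\|\phi\|_r$ when $\omega(n)=e^{rn}$ and $[\phi]_s$ when $\omega(n)=(1+n)^s$, and we let $B_r:=\{\phi:\|\phi\|_r<\infty\}$. The norm $\|\cdot\|_r$ increases with $r$. The basic properties of these norms are collected in Lemma \ref{lem:norms}.

\begin{lemma}\label{lem:cauchy}
For $p\in\Pol_n$ and $1\le i\le d$,
\begin{equation}\label{eq:markov}
\|\partial_ip\|\le \frac{11}{\varrho}\,n(n+1)\|p\|.
\end{equation}
Moreover, with $\kappa:=25d/\varrho$, for all $0<r'<r$ and $\phi\in B_r$,
\begin{equation}\label{eq:cauchy}
\sum_{i=1}^d\|\partial_i\phi\|_{r'}\le\frac{\kappa}{r'(r-r')}\,\|\phi\|_r .
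\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\Pol_n$ with $\|p\|\le1$, and let $1\le j\le n+1$. By \eqref{eq:newman}, the functional $Q\mapsto Q'(1)$ has norm at most $11nj$ on the span of $\{s^k: n-j<k\le n\}$ in $\Cc[0,1]$. By the Hahn--Banach theorem there is a signed measure $\pi$ on $[0,1]$, of total variation at most $11nj$, such that
\[
\int s^k\,\pi(ds)=k,\qquad n-j<k\le n .
\]
For $y\in\Dc$, define $S_yp(x):=\int p(y+s(x-y))\,\pi(ds)$. By convexity, $\|S_yp\|\le11nj$. On polynomials that are homogeneous of degree $k$ in $x-y$, the operators $(x-y)\cdot\nabla$ and $S_y$ act as multiplication by $k$ and by $\int s^k\pi(ds)$. Hence
\[
(x-y)\cdot\nabla p-S_yp\in\Pol_{n-j}.
\]
Apply this at the two points $y=x_0\pm\varrho\,\mathbf e_i$ and subtract. We obtain $q_j\in\Pol_{n-j}$ with
\begin{equation}\label{eq:qj}
\|\partial_ip-q_j\|\le 11nj/\varrho .
\end{equation}
For $j=n+1$ this is \eqref{eq:markov}. Consequently \eqref{eq:qj} also holds for $j>n+1$, with $q_j=0$. For $j=1$ we may take $q_1=\partial_ip$.

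Now write $\partial_ip=\sum_{m\ge0}(q_{2^m}-q_{2^{m+1}})$. The $m$-th term lies in $\Pol_{n-2^m}$ and has norm at most $33n2^m/\varrho$. Since $2^me^{-r'2^m}\le2\int_{2^{m-1}}^{2^m}e^{-r's}ds$, we get
\[
\|\partial_ip\|_{r'}\le\frac{33n}{\varrho}\,e^{r'n}\sum_{m\ge0}2^me^{-r'2^m}\le\frac{66\,n}{\varrho\,r'}\,e^{r'n}\le\frac{25}{\varrho\,r'(r-r')}\,e^{rn},
\]
where the last step uses $ne^{-(r-r')n}\le1/(e(r-r'))$. By \eqref{eq:markov}, a series $\sum p_n$ with $\sum e^{rn}\|p_n\|<\infty$ can be differentiated term by term. Summing over $n$ and $i$ gives \eqref{eq:cauchy}.
\end{proof}

By Taylor's formula and \eqref{H0}--\eqref{H1}, $\|\Ac p\|$ is bounded by a constant times $\max_{i,j}\|\partial_i\partial_jp\|$. Together with \eqref{eq:markov}, this shows that $\Lc_v$ is bounded from $B_r$ to $\Cc(\Dc)$, for every $r>0$ and every continuous $v$. If $v$ is admissible, then $(\Lc_v,\Pol)$ is dissipative, hence closable, and each $B_r$ lies in the domain of its closure.

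We say that an admissible field $v$ is \emph{$(R,c)$-regular} if the closure of $(\Lc_v,\Pol)$ generates a Feller semigroup $(P_t)$ and
\begin{equation}\label{eq:regular}
\|P_t\phi\|_{re^{-ct}}\le18\,\|\phi\|_r\qquad\text{for all }0<r\le R,\quad 0\le t\le1/c,\quad \phi\in B_r .
\end{equation}
The point of the next lemma is that the constant $18$ reproduces itself.

\begin{lemma}\label{lem:step}
Let $v$ be $(R,c)$-regular. Let $w$ be a polynomial vector field of degree at most $2/R$ such that $v+w$ is admissible. Then $v+w$ is $(R/2,c')$-regular, where
\[
c':=c+\kappa_1\|w\|/R^2,\qquad \kappa_1:=36e^5\kappa .
\]
\end{lemma}

\begin{proof}
We may assume $w\neq0$. Put $W:=w\cdot\nabla$ and $\eta:=c'-c$, and let $(P_t)$ be the semigroup of $\Lc_v$. If $r\le R$ and $r'=re^{-\delta}\ge R/e$ with $\delta>0$, then $r-r'\ge r'\delta$. So \eqref{eq:cauchy} and Lemma \ref{lem:norms}(ii) give
\begin{equation}\label{eq:W}
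\|Wg\|_{r'}\le\frac{e^4\kappa\|w\|}{R^2\delta}\,\|g\|_r .
\end{equation}
For $\phi\in\Pol$ and $0\le t\le1/c'$, set $u_0(t):=P_t\phi$ and
\[
u_j(t):=\int_{0<s_1<\dots<s_j<t}P_{t-s_j}WP_{s_j-s_{j-1}}W\cdots WP_{s_1}\phi\;ds_1\cdots ds_j .
\]
The integrand is continuous in the time variables, by \eqref{eq:regular}, \eqref{eq:W} and Lemma \ref{lem:norms}(iii) applied to one factor after another. We estimate it by using \eqref{eq:regular} for each of the $j+1$ semigroups, and \eqref{eq:W} with $\delta=\eta t/j$ for each of the $j$ factors $W$. The logarithm of the radius decreases in total by $ct+\eta t=c't\le1$, so all radii stay in $[R/e,R]$. Since $j^j\le e^jj!$,
\[
\|u_j(t)\|_{Re^{-c't}}\le18^{j+1}\Big(\frac{e^4\kappa\|w\|\,j}{R^2\eta t}\Big)^j\frac{t^j}{j!}\,\|\phi\|_R\le18\cdot2^{-j}\|\phi\|_R .
\]
Therefore $u:=\sum_ju_j$ satisfies
\begin{equation}\label{eq:36}
\|u(t)\|_{Re^{-c't}}\le36\,\|\phi\|_R .
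\end{equation}
It is continuous with values in $B_{R/3}$, and $u(t)=P_t\phi+\int_0^tP_{t-s}Wu(s)\,ds$. The integrated form of this identity is $u(t)=\phi+\Lc_v\int_0^tu\,ds+\int_0^tWu\,ds$. As $\Lc_v$ is bounded on $B_{R/3}$, it follows that $u'=\Lc_{v+w}u$ in $\Cc(\Dc)$. By Lemma \ref{lem:gen}, the closure of $\Lc_{v+w}$ generates a Feller semigroup $(P'_t)$, and $u(t)=P'_t\phi$.

Let $p\in\Pol_n$ with $\|p\|\le1$, and let $r=\theta R$ with $\theta\le1/2$. We have $\|P'_tp\|\le1$, and \eqref{eq:36} gives $\|P_t'p\|_{Re^{-c't}}\le36e^{Rn}$. By Lemma \ref{lem:norms}(iii),
\[
\|P'_tp\|_{re^{-c't}}\le3\,(36e^{Rn})^\theta\le18\,e^{rn}.
\]
Lemma \ref{lem:norms}(ii) extends this bound to $B_r$.
\end{proof}

We shall also use Jackson's theorem on a cube containing $\Dc$ (see \cite[Section 5.3]{Tim}): a function whose derivatives of order $m-1$ are Lipschitz is within $O(n^{-m})$ of $\Pol_n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
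\textbf{Part a.} Clearly (iii) implies (i). Assume (i), and let $\phi\in\Pol$ be maximal at $x$. For a solution started at $x$ we have $\int_0^t\mathbb E[\Lc\phi(X_s)]\,ds\le0$. Dividing by $t$ and letting $t\downarrow0$ gives (ii).

Suppose next that $C$ has a $\Cc^{1,1}_{loc}$ extension. The measures $|z|^2K(x,dz)$ have uniformly bounded supports and moments that are continuous in $x$, so they are weakly continuous in $x$. After composing $(b,C,K)$ with the projection onto $\Dc$, we may thus apply \cite[Theorem 3.2]{AJ}. It states that (i) is equivalent to \eqref{eq:first}.

\medskip
\noindent\textbf{Part b.} We prove that (ii) implies (iii).

\smallskip
Step 1. \emph{Admissible polynomial drifts.} For $k\ge0$, let $b_k$ be a best approximation of $b$ by polynomial vector fields of degree at most $2^k$, and put
\[
\delta_k:=\|b-b_k\|,\qquad v_k(x):=b_k(x)+\frac{\delta_k}{\varrho}(x_0-x),\qquad w_k:=v_k-v_{k-1}\quad(k\ge1).
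\]
If $\delta_k>0$, then $v_k(x)-b(x)=\frac{\delta_k}{\varrho}(y-x)$, where $y:=x_0+\frac{\varrho}{\delta_k}(b_k-b)(x)$ belongs to $\Dc$. At a maximum point $x$ of $\phi$ we have $(y-x)\cdot\nabla\phi(x)\le0$. Hence every $v_k$ is admissible. By \eqref{H2} and Jackson's theorem, $\delta_k=O(4^{-k})$, so that
\begin{equation}\label{eq:jackson}
\|v_k-b\|+\|w_k\|=O(4^{-k}).
\end{equation}

The field $v_0$ is affine, so $\Lc_{v_0}$ maps each $\Pol_n$ into itself. By Lemma \ref{lem:gen}, its closure generates a Feller semigroup, which is a contraction on each $\Pol_n$ and therefore on each $B_r$. Thus $v_0$ is $(1,1)$-regular. By Lemma \ref{lem:step} and induction, $v_k$ is $(2^{-k},c_k)$-regular, with
\[
c_k:=1+\frac{\kappa_1}{4}\sum_{i=1}^k4^i\|w_i\| .
\]
By \eqref{eq:jackson}, $c_k\le1+\gamma k$ for some $\gamma>0$. We denote by $(P^k_t)$ the semigroup of $\Lc_{v_k}$.

\smallskip
Step 2. \emph{A short time estimate.} Fix $N\ge1$ and set $\tau_N:=1/(4c_N)$, so that
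\begin{equation}\label{eq:tau}
\tau_N\sum_{k=1}^N4^k\|w_k\|\le1/\kappa_1 .
\end{equation}
We claim that for each $s\ge2$ there is a constant $M_s$, depending only on $s$ and $\Dc$, such that
\begin{equation}\label{eq:short}
[P^N_t\phi]_s\le M_s\Big(1+\tau_N\sum_{k=1}^N2^{sk}\|w_k\|\Big)[\phi]_s,\qquad 0\le t\le\tau_N .
\end{equation}
Since $e^{-1/4}>3/4$, Step 1 gives
\begin{equation}\label{eq:34}
\|P^k_tg\|_{3r/4}\le18\,\|g\|_r\qquad\text{for }k\le N,\quad r\le2^{-k},\quad t\le\tau_N .
\end{equation}
By Lemma \ref{lem:norms}(ii), it suffices to bound $[P_t^Np]_s$ for $p\in\Pol_n$ with $\|p\|\le1$. Let $j$ be the smallest integer with $2^j\ge n+1$. Then $\|p\|_{2^{-j}}\le e$ and $2^j\le2(n+1)$. If $j\ge N$, the required bound follows from \eqref{eq:34} with $r=2^{-j}$ and Lemma \ref{lem:norms}(iv).

Assume now $j<N$. Write $P^N_tp=\sum_{k=j}^Ng_k(t)$, where $g_j(t):=P^j_tp$ and, by Duhamel's formula,
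\[
g_k(t):=P^k_tp-P^{k-1}_tp=\int_0^tP^k_{t-t'}\Big(\sum_{i=j}^{k-1}w_k\cdot\nabla g_i(t')\Big)dt',\qquad j<k\le N .
\]
Set
\[
a_k:=\sup_{t\le\tau_N}\|g_k(t)\|_{\frac342^{-k}},\qquad \Sigma_k:=\sum_{i=j}^k4^ia_i .
\]
By \eqref{eq:34}, $a_j\le18e$. For $i<k$, we use \eqref{eq:cauchy} with $r=\frac342^{-i}$ and $r'=2^{-i-1}\ge2^{-k}$. As $w_k$ has degree at most $2^k$, this yields
\[
\|w_k\cdot\nabla g_i(t')\|_{2^{-k}}\le e\,\|w_k\|\cdot8\kappa\,4^ia_i .
\]
Applying \eqref{eq:34} once more, we find
\begin{equation}\label{eq:ak}
a_k\le144\,e\kappa\,\tau_N\|w_k\|\,\Sigma_{k-1},\qquad j<k\le N .
\end{equation}
Thus $\Sigma_k\le(1+144e\kappa\tau_N4^k\|w_k\|)\Sigma_{k-1}$. Since $144e\kappa/\kappa_1=4e^{-4}<1$, \eqref{eq:tau} gives $\Sigma_N\le e\Sigma_j\le18e^24^j$. Inserting this into \eqref{eq:ak} and using $4^j\le2^{sj}$, we obtain
\[
\sum_{k=j}^N2^{sk}a_k\le18e\Big(1+144e^2\kappa\,\tau_N\sum_{k=1}^N2^{sk}\|w_k\|\Big)2^{sj}.
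\]
By Lemma \ref{lem:norms}(iv), $[P_t^Np]_s$ is at most a constant times the left-hand side. This proves \eqref{eq:short}.

\smallskip
Step 3. \emph{Passage to the limit.} By \eqref{eq:tau} and \eqref{eq:short} with $s=2$, there is $M\ge2$, independent of $N$, such that $[P^N_t\phi]_2\le M[\phi]_2$ for $t\le\tau_N$. Iterating,
\[
[P^N_t\phi]_2\le M^{1+4t(1+\gamma N)}[\phi]_2,\qquad t\ge0 .
\]
Choose $T>0$ with $M^{4\gamma T}\le2$, and let $\phi\in\Pol$. By \eqref{eq:markov}, $\|\nabla g\|$ is at most a constant times $[g]_2$. So the function $u(t):=P^N_t\phi$ satisfies $\sup_{t\le T}\|\nabla u(t)\|=O(2^N)$, and \eqref{eq:jackson} gives
\[
\sup_{t\le T}\|u'(t)-\Lc u(t)\|=\sup_{t\le T}\|(v_N-b)\cdot\nabla u(t)\|=O(2^{-N}).
\]
Moreover, by iterating \eqref{eq:regular} and using Lemma \ref{lem:norms}(iii), $u$ is continuous from $[0,T]$ to $B_r$ for some $r>0$ depending on $N$. Lemma \ref{lem:gen} now shows that the closure of $(\Lc,\Pol)$ generates a Feller semigroup $(P_t)$. Existence and uniqueness for the martingale problem follow from \cite[Theorems 4.2.7 and 4.4.1]{EK}.

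\medskip
\noindent\textbf{Part c.} Let $b$ and $\phi$ be of class $\Cc^{2l+1}$. Jackson's theorem gives $\sum_k2^{2lk}\|w_k\|<\infty$ and $[\phi]_{2l}<\infty$. In particular $\inf_N\tau_N>0$. Iterating \eqref{eq:short} with $s=2l$, we get $\sup_N[P^N_t\phi]_{2l}<\infty$ for every $t$. Since $\Lc_{v_N}p\to\Lc p$ on the core $\Pol$, we have $P^N_t\phi\to P_t\phi$ uniformly \cite[Theorem 1.6.1]{EK}. By lower semicontinuity, $[P_t\phi]_{2l}<\infty$. By \eqref{eq:markov}, $P_t\phi$ is then the sum of a series of polynomials that converges in $\Cc^l(\Dc)$.
\end{proof}

\begin{remark}
Condition \eqref{H2} was used only through the rate $\delta_k=O(4^{-k})$. If $K=0$, the proof also works for compact sets that are star-shaped with respect to every point of a ball.
\end{remark}

The mechanism behind Proposition \ref{prop:sharp} is a feedback between a variance and the variable it drives. A related one appears in \cite{GLMNS}.

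\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\phi$ be maximal at $x\in\Dc$. Then $\partial_2^2\phi(x)\le0$ if $x_2^2<x_1$, and $\partial_1\phi(x)\le0$ if $x_1<1$. So the maximum principle holds, and there is a continuous $\Dc$-valued solution from every point \cite[Theorem 4.5.4]{EK}. The constant process is a solution from the origin. We construct a second one.

Set $q:=1+\alpha$, $\theta:=(2-q)/(2+q)>0$ and $\beta:=2/(2+q)$. Take $g\in\Cc_c^\infty(\R)$ with $g(\xi)=\xi^2$ for $|\xi|\le1/2$. For $A>0$ and $x_1>0$, define
\[
\Phi(x):=x_1^\theta\,\big(A+g(\xi)\big),\qquad \xi:=x_2x_1^{-\beta}.
\]
Since $\theta-2\beta=-1$ and $\theta-1+q\beta=0$,
\[
\Lc\Phi=\Big(1-\frac{x_2^2}{x_1}\Big)g''(\xi)+(1-x_1)|\xi|^q\big(\theta A+\theta g(\xi)-\beta\xi g'(\xi)\big).
\]
Let $0<x_1\le1/2$ and let $A$ be large. If $|\xi|\le1/2$, then $x_2^2/x_1=\xi^2x_1^\theta\le1/4$. The first term is then at least $3/2$, and the second is nonnegative. If $|\xi|>1/2$, the first term is at least $-\sup|g''|$, and the second is at least $\theta A/16$. We may therefore fix $A$ so that $\Lc\Phi\ge1$ on $\Dc\cap\{0<x_1\le1/2\}$.

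Consider a solution started at $(\varepsilon,0)$, with $0<\varepsilon<1/2$. Its first coordinate $X^1$ is nondecreasing. By It\^o's formula, the time at which $X^1$ reaches $1/2$ has mean at most $2\sup|\Phi|$. With $T:=4\sup|\Phi|$, it follows that $\mathbb P(X^1_T\ge1/2)\ge1/2$. The coefficients are bounded and continuous, so these laws are tight, and any limit point as $\varepsilon\downarrow0$ is a solution from the origin. It still satisfies $\mathbb P(X_T^1\ge1/2)\ge1/2$.
\end{proof}

\section{Linear covariances on cones}\label{sec:cones}

Because \eqref{H2} allows cutoff functions, Theorem \ref{thm:main} can be localized. We use this to treat unbounded state spaces. In this section $K=0$, and the state space is a closed convex cone $\Ec\subset\R^d$ with nonempty interior. We suppose that $C$ is linear, that $C\succeq0$ on $\Ec$, and that there is $\ell\in\R^d$ such that
\begin{equation}\tag{$\widetilde H_1$}\label{H1t}
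\langle\ell,x\rangle>0\quad\text{and}\quad C(x)\ell=x\qquad\text{for all }x\in\Ec\setminus\{0\}.
\end{equation}
This holds for the square-root covariance $\mathrm{diag}(\sigma_1^2x_1,\dots,\sigma_d^2x_d)$ on the orthant, with all $\sigma_i\ne0$, and for the Wishart covariance.

\begin{theorem}\label{thm:cone}
Assume \eqref{H1t} and $b\in\Cc^{1,1}_{loc}(\R^d,\R^d)$. If $\Ec$ is stochastically invariant, then \eqref{eq:X} is well posed on $\Ec$.
\end{theorem}

\begin{proof}
\textbf{Part a.} We separate a radial and an angular part. Given a solution $X$, let $Z$ be an independent solution of $dZ=dt+\sqrt Z\,dB$ with $Z_0=1$. It stays positive. Put
\[
R:=\langle\ell,X\rangle+Z,\qquad \Theta:=X/R,\qquad Y:=\log R .
\]
Then $\Theta$ takes its values in the compact convex set $\Dc_0:=\{\theta\in\Ec:\langle\ell,\theta\rangle\le1\}$, and $X=e^Y\Theta$. By \eqref{H1t}, $d\langle R\rangle=R\,dt$ and $d\langle X,R\rangle=X\,dt$. It\^o's formula gives $d\Theta=(dX-\Theta\,dR)/R$ and shows that $(\Theta,Y)$ has generator $e^{-y}(\mathcal G_y+\mathcal H_\theta)$, where
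\begin{align*}
\mathcal G_y&:=\tfrac12\Tr\big((C(\theta)-\theta\theta^\top)\nabla_\theta^2\big)+\big(b(e^y\theta)-(1+\langle\ell,b(e^y\theta)\rangle)\,\theta\big)\cdot\nabla_\theta,\\
\mathcal H_\theta&:=\tfrac12\partial_y^2+h(\theta,y)\,\partial_y,\qquad\qquad h(\theta,y):=\tfrac12+\langle\ell,b(e^y\theta)\rangle .
\end{align*}
The matrix $C(\theta)-\theta\theta^\top$ is positive semi-definite on $\Dc_0$, because it equals
\[
(I-\theta\ell^\top)\,C(\theta)\,(I-\ell\theta^\top)+(1-\langle\ell,\theta\rangle)\,\theta\theta^\top .
\]
Given $(\theta,y)\in\Dc_0\times\R$, we can also start the pair $(X,Z)$ at $e^y(\theta,1-\langle\ell,\theta\rangle)$, by the invariance of $\Ec$. The same computation then holds while $R$ remains positive. Arguing as in Part a of the previous proof, with functions of $\Theta$ alone, we see that each $\mathcal G_y$ satisfies the maximum principle on $\Dc_0$.

\medskip
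\noindent\textbf{Part b.} We compare with a compact model. Fix $y_0\in\R$. In the variable $s=\sin(y-y_0)$, for $|y-y_0|<\pi/2$,
\[
\mathcal H_\theta=\tfrac12(1-s^2)\,\partial_s^2+\big(h\sqrt{1-s^2}-s/2\big)\partial_s .
\]
Choose $\chi\in\Cc_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$, and let $y(s):=y_0+\chi(s)\arcsin s$. On $\Dc_0\times[-1,1]$, define
\[
\mathcal M:=\mathcal G_{y(s)}+\tfrac12(1-s^2)\,\partial_s^2+\chi(s)\big(h(\theta,y(s))\sqrt{1-s^2}-s/2\big)\partial_s .
\]
Its covariance is quadratic and its drift is $\Cc^{1,1}$. It satisfies the maximum principle, since $\mathcal G_{y(s)}$ does so in $\theta$ and the remaining terms do so in $s$. By Theorem \ref{thm:main}, its martingale problem is well posed. By \cite[Theorem 4.6.1]{EK}, so is the problem stopped on leaving $\{|s|<1/2\}$.

On that set, $\mathcal M$ coincides with $\mathcal G_y+\mathcal H_\theta$. The time change $\int_0^te^{-Y_r}dr$ therefore turns $(\Theta,Y)$, stopped on leaving $\{|y-y_0|<\pi/6\}$, into the unique solution of the stopped problem. This time change can be inverted from the new path. Hence the law of the stopped process $(\Theta,Y)$ is determined by its starting point.

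Finally, consider the successive times at which $Y$ has moved by $\pi/6$. They tend to infinity by continuity. Conditioning at each of them, as in \cite[Section 6.6]{SV}, we conclude that the law of $(\Theta,Y)$ is unique, and so is that of $X$.
\end{proof}

\begin{corollary}\label{cor:wishart}
Let $b$ be a $\Cc^{1,1}_{loc}$ map of linear growth from the symmetric $n\times n$ matrices to themselves, and let $W$ be an $n\times n$ Brownian matrix. The equation
\[
dX_t=b(X_t)\,dt+\sqrt{X_t}\,dW_t+dW_t^\top\sqrt{X_t}
\]
is well posed on the positive semi-definite cone if and only if
\begin{equation}\label{eq:wishart}
u^\top b(x)u\ge(n-1)|u|^2\qquad\text{whenever }x\succeq0\text{ and }xu=0 .
\end{equation}
\end{corollary}

\begin{proof}
For the trace inner product, $C(x)U=2(xU+Ux)$, so \eqref{H1t} holds with $\ell=I/4$. By Theorem \ref{thm:cone}, we only have to show that \eqref{eq:wishart} is equivalent to invariance.

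The cone is invariant for the constant drift $(n-1)I$ \cite{Bru,CFMT}. By \cite[Theorem 3.2]{AJ}, this drift satisfies \eqref{eq:first}. The normal cone at $x$ is generated by the matrices $-uu^\top$ with $xu=0$. So, under \eqref{eq:wishart}, $b$ satisfies \eqref{eq:first} as well, and the same theorem gives invariance.

Conversely, assume invariance. The determinant is minimal at every singular $x\succeq0$. The maximum principle and the formula for its drift \cite{Bru} give
\[
0\le\Lc\det(x)=\Tr\big(\adj(x)\,(b(x)-(n-1)I)\big).
\]
If $x$ has rank $n-1$ and $xu=0$ with $|u|=1$, then $\adj(x)$ is a positive multiple of $uu^\top$, and \eqref{eq:wishart} follows. For lower rank, apply this to $x+\varepsilon(I-uu^\top)$ and let $\varepsilon\downarrow0$.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma lists standard properties of approximation spaces. We include the proof because the constant in (iii) matters for Lemma \ref{lem:step}.

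\begin{lemma}\label{lem:norms}
\begin{enumerate}
\item[\rm(i)] The infimum defining $\|\cdot\|_\omega$ is attained, and $\|\cdot\|_\omega$ is lower semicontinuous on $\Cc(\Dc)$. In particular it is countably subadditive, $B_r$ is a Banach space, and $\|\int g\|_\omega\le\int\|g\|_\omega$ for continuous $\Cc(\Dc)$-valued maps $g$ on a compact domain.
\item[\rm(ii)] If a bounded operator $S$ on $\Cc(\Dc)$ satisfies $\|Sp\|_{\omega'}\le M\omega(n)\|p\|$ for all $n$ and all $p\in\Pol_n$, then $\|S\phi\|_{\omega'}\le M\|\phi\|_\omega$. In particular $\|q\phi\|_r\le e^{rm}\|q\|\,\|\phi\|_r$ for $q\in\Pol_m$.
\item[\rm(iii)] For $0<\theta<1$, $\|\phi\|_{\theta r}\le3\|\phi\|^{1-\theta}\|\phi\|_r^\theta$. In particular, a map that is continuous into $\Cc(\Dc)$ and bounded in $B_r$ is continuous into $B_{r'}$ for each $r'<r$.
\item[\rm(iv)] For $0<r\le1$, $[\phi]_s\le m_s\,r^{-s}\|\phi\|_r$, where $m_s$ depends only on $s$.
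\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi^k=\sum_np^k_n$ converge uniformly to $\phi$, with $\sum_n\omega(n)\|p_n^k\|\le A+1/k$. Each $\Pol_n$ has finite dimension, so along a subsequence $p^k_n\to p_n$ for all $n$. Since $\omega(n)\to\infty$, the tails of the series are uniformly small. Thus $\phi=\sum p_n$, and $\sum\omega(n)\|p_n\|\le A$ by Fatou's lemma. This proves (i), and (ii) follows by applying $S$ term by term.

For (iii), normalize $\|\phi\|=1$ and take $\phi=\sum p_n$ with $\sum e^{rn}\|p_n\|=A:=\|\phi\|_r\ge1$. Put $n_0:=r^{-1}\log A$ and $\psi:=\sum_{n>n_0}p_n$. Then
\[
\|\psi\|\le Ae^{-rn_0}=1,\qquad \|\psi\|_{\theta r}\le Ae^{-(1-\theta)rn_0}=A^\theta .
\]
The polynomial $\phi-\psi$ has degree at most $n_0$ and supremum norm at most $2$, so $\|\phi-\psi\|_{\theta r}\le2A^\theta$. Finally, (iv) follows from $(1+n)^s\le m_sr^{-s}e^{rn}$.
\end{proof}

The second lemma is a form of the Hille--Yosida theorem in which approximate solutions are needed on one time interval only.

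\begin{lemma}\label{lem:gen}
Let $v$ be admissible and $T>0$. Suppose that for every $\phi\in\Pol$ and $\varepsilon>0$ there are $r>0$ and a continuous map $u:[0,T]\to B_r$, continuously differentiable in $\Cc(\Dc)$, such that
\[
u(0)=\phi,\qquad \sup_{t\le T}\|u'(t)-\Lc_vu(t)\|\le\varepsilon .
\]
Then the closure of $(\Lc_v,\Pol)$ generates a Feller semigroup $(P_t)$. If $u'=\Lc_vu$, then $u(t)=P_t\phi$.
\end{lemma}

\begin{proof}
The closure is dissipative. Hence, as $h\downarrow0$,
\[
\|u(t)\|\le\|u(t)-h\Lc_vu(t)\|\le\|u(t-h)\|+h\varepsilon+o(h),
\]
and so $\|u(T)\|\le\|\phi\|+\varepsilon T$. The function $g:=\int_0^Te^{-t}u(t)\,dt$ belongs to $B_r$ and satisfies
\[
\|(1-\Lc_v)g-\phi+e^{-T}u(T)\|\le\varepsilon .
\]
Let $F$ be the closure of $(1-\Lc_v)\Pol$, which contains $(1-\Lc_v)B_r$. Letting $\varepsilon\downarrow0$, we get $\mathrm{dist}(\phi,F)\le e^{-T}\|\phi\|$ for all $\phi\in\Pol$, and then for all $\phi\in\Cc(\Dc)$. By Riesz's lemma, $F=\Cc(\Dc)$. The first assertion follows from \cite[Theorem 4.2.2]{EK} and $\Lc_v1=0$. The second is the uniqueness of classical solutions of the Cauchy problem for a generator.
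\end{proof}

\end{document}
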